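\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Spatial Gibbs random graphs in arbitrary geometry]
{Spatial Gibbs random graphs in arbitrary geometry: distances, power laws and hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

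\begin{abstract}
The spatial Gibbs random graph of Mourrat and Valesin adds edges to a reference
graph so as to balance the average graph distance against a cost of wiring. It has
been analyzed when the reference graph is a segment. We treat every connected
reference graph, with weighted vertices, and identify the energy up to logarithmic
factors through an explicit functional of the masses of balls. This gives the phase
diagram in every dimension $d>1$. We then prove that the random graph does organize
itself into a hierarchy. When the cost exponent $\ga$ lies in $(1,d)$, edge lengths
obey a power law with exponent $1+\ga(1-1/d)$, up to constant factors and over a
polynomial range of scales. At low temperature, hubs of polynomial degree appear,
although nothing in the model refers to degrees.

\medskip
\noindent\textsc{MSC 2020:} 05C80; 82C22; 90B10.

\noindent\textsc{Keywords:} spatial random graph, Gibbs measure, hierarchy, power law.
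\end{abstract}
\maketitle

\section{Introduction}

Road maps and airline networks are organized in levels. Many short links feed a
smaller number of longer ones, and a few nodes hold a large share of the
connections. A common explanation is that these networks are a compromise between
fast travel and cheap construction. Mourrat and Valesin \cite{MV} turned this
explanation into a model of statistical mechanics. On a line segment, they found the
exponent of the average distance, apart from some parameters in one critical case,
by comparing the model with explicit hierarchical graphs.

They asked what happens on $\Z^d$, on a general reference graph, and when vertices
have unequal importance. They also asked for the structure of the hierarchies in the
random graph itself. As Endo and Valesin \cite{EV} point out, the known estimates do
not show that these hierarchies are present, even on the segment. In this paper we
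give one formula that covers all geometries and weights, and we describe the
hierarchy scale by scale in two regimes.

\smallskip

Let $G^\circ=(V,E^\circ)$ be a connected graph with $n$ vertices. We write $|x-y|$
for its graph distance, $B(x,r)$ for its closed balls, and $|e|=|x-y|$ for the
\emph{length} of a pair $e=\{x,y\}$. Let $\mu$ be a probability measure on $V$, and
let $\mathscr G$ be the set of graphs on $V$ that contain $G^\circ$. For
$g\in\mathscr G$ with graph distance $\d_g$, and $p\in[1,\infty]$, put
\[
\H_p(g)=\|\d_g\|_{L^p(\mu\otimes\mu)}.
\]
Fix $\ga>0$. Under $\P_\ga$, each pair $e$ with $|e|>1$ is added to $G^\circ$
independently with probability $\exp(-|e|^\ga)$. For $\beta>0$, the \emph{spatial
Gibbs random graph} $\G$ has law
\[
\P^{\beta,p}_\ga[\G=g]=Z^{-1}\exp\big(-\beta\H_p(g)\big)\,\P_\ga[\G=g].
\]
The case studied in \cite{MV} is a segment of $N$ points with uniform $\mu$ and
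$\beta=N^b$. We set $L=(\log n)^{2/\ga}$ and call an edge \emph{long} if its length
is at least $L$. Under $\P_\ga$ there is typically no such edge. For $\ell\ge L$,
let $\C_\ell(g)$ be the sum of $|e|^\ga$ over the edges of $g$ with $|e|\ge\ell$.

For integers $1\le t\le r$, the price of covering a distance $r$ in $t$ steps is
\[
\chi(r,t)=r^\ga t^{-(\ga-1)_+}\quad\text{if }t<r,\qquad \chi(r,r)=0 .
\]
Write $m(x,r)=\mu(B(x,r))$. For $D\ge1$ and $m>0$, define
\begin{align*}
\phi(r,m)&=\min_{1\le t\le r}\Big\{\Big(\frac tD\Big)^p+\frac{\chi(r,t)}{\beta Dm}\Big\},\\
S(\beta,D)&=\sum_{x\neq y}\mu(x)\mu(y)\max_{1\le r\le|x-y|}\phi\big(r,m(x,r)\big),
\qquad \D(\beta)=\inf\{D\ge1:S(\beta,D)\le1\}.
\end{align*}
Here $r$ and $t$ are integers, and $u^\infty$ means $0$ for $u\le1$ and $\infty$ for
$u>1$. Thus $\phi$ describes a population of mass $m$ that shares the price of one
road. For $p=1$, carrying out the minimization gives
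\[
\D(\beta)\asymp1+\sum_{x\ne y}\mu(x)\mu(y)\max_{1\le r\le|x-y|}
\min\bigg\{r,\Big(\frac{r^\ga}{\beta\,m(x,r)}\Big)^{1/(\ga\vee1)}\bigg\}.
\]
Our first result makes no assumption on the geometry.

\begin{theorem}\label{t.general}
Fix $\ga>0$ and $K_0\ge1$. There is $C<\infty$ such that, with
$\Lambda=(\log n)^C$, the following hold with probability tending to $1$ as
$n\to\infty$, uniformly over connected $G^\circ$, measures $\mu$ with
$\min_x\mu(x)\ge n^{-K_0}$, $\beta>0$ and $p\in[1,\infty]$.
\begin{enumerate}
\item $\Lambda^{-1}\D(\beta)\le 1+\H_p(\G)+\beta^{-1}\C_L(\G)\le\Lambda\D(\beta)$.
\item If $\ga>1$, or if $\ga<1$ and $p=\infty$, then
\[
\Lambda^{-1}\D(\beta)\le1+\H_p(\G)\le\Lambda\D(\beta).
\]
\item In all cases, $1+\H_p(\G)\ge\Lambda^{-1}\D(\beta')-\Lambda\beta\D(\beta)/\beta'$
for every $\beta'\ge\beta$.
\end{enumerate}
\end{theorem}

Part (3) says that $\D$ also gives the order of $\H_p$ in the remaining cases, as
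long as the energy $\beta\D(\beta)$ grows like a power of $\beta$. The theorem
applies to the disordered model proposed in \cite{MV}, where $\mu$ is proportional
to i.i.d.\ Pareto weights, since the condition on $\mu$ then holds with high
probability for some $K_0$.

Let $d\ge1$ be real. A family of reference graphs with diameter $N\to\infty$ is
\emph{$d$-dimensional} if, for some constant $K_1$,
\begin{equation}\label{e.volume}
K_1^{-1}r^d\le|B(x,r)|\le K_1r^d\qquad(x\in V,\ 1\le r\le N).
\end{equation}
Examples are boxes and tori in $\Z^d$, and Sierpi\'nski gasket graphs. In the
remaining statements, $G^\circ$ is $d$-dimensional, $\mu$ is uniform and
$\beta=N^b$ with $b\in\mathbb R$ fixed.

\begin{cor}\label{c.diagram}
Assume $(d,\ga)\neq(1,1)$, and let $\alpha$ be the point of $[0,1]$ nearest to
\[
\frac{d-b}{d+1-\ga}\ \text{ if }\ga\le1,\qquad
\frac{d-b}{d}\ \text{ if }1\le\ga\le d,\qquad
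\frac{\ga-b}{\ga}\ \text{ if }\ga\ge d .
\]
There is $C<\infty$ such that for every $p\in[1,\infty]$, with high probability,
\[
N^\alpha(\log N)^{-C}\le\H_p(\G)\le N^\alpha(\log N)^C .
\]
\end{cor}

For $d=1$ this recovers \cite[Theorem 1.1]{MV}. For $d>1$ the critical point of the
segment opens into a phase $1\le\ga\le d$ in which $\alpha$ does not depend on $\ga$.
The exponent is continuous, so the staircase of transitions found in \cite{MV} at
$\ga=1$ does not survive in any dimension $d>1$.

\smallskip

We turn to the structure of $\G$, for the average distance $p=1$. The relevant
scales can be guessed as follows. A road serving a region of radius $r$ carries a
fraction $(r/N)^d$ of the traffic. If its edges have length $\ell$, its energy per
unit length is $\beta(r/N)^d/\ell+\ell^{\ga-1}$. For $\ga>1$, this is smallest when
$\ell^\ga\asymp\beta(r/N)^d$. For $\ga<d$ we therefore define
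\begin{equation}\label{e.scales}
r(\ell)=N\Big(\frac{\ell^\ga}{\beta}\Big)^{1/d},\qquad
\ell_*=N^{\frac{d-b}{d-\ga}},\qquad
k(\ell)=\frac{r(\ell)}\ell=\Big(\frac{\ell_*}\ell\Big)^{1-\ga/d}.
\end{equation}
Roads with edges of length $\ell$ should be spaced $r(\ell)$ apart, and a traveler
should take $k(\ell)$ steps on them. This makes sense while $r(\ell)\le N$ and
$k(\ell)\ge1$, that is, up to $\ell_{\max}=\min\{\ell_*,\beta^{1/\ga}\}$.

Let $M(\ell)$ be the number of edges of $\G$ of length at least $\ell$. For each
ordered pair $(x,y)$, choose a geodesic $\sigma_{xy}$ of $\G$ from $x$ to $y$. The
results below hold for every such choice.

\begin{theorem}\label{t.power}
Let $p=1$, $1<\ga<d$ and $0<b<d$. There is $C<\infty$, and for each $\eta>0$ there
is $Q<\infty$, such that with high probability the following hold simultaneously for
all $\ell\in[(\log N)^C,\ \ell_{\max}(\log N)^{-C}]$.
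\begin{enumerate}
\item The edge lengths obey the power law
\[
C^{-1}\le\frac{M(\ell)}{N\beta^{1-1/d}\,\ell^{-1-\ga(1-1/d)}}\le C .
\]
\item For all but a fraction $\eta$ of the pairs $(x,y)$, the geodesic $\sigma_{xy}$
contains at most $Qk(\ell)$ edges of length at least $\ell$, and it contains at
least $k(\ell)/Q$ edges with length in $[\ell,Q\ell)$ and an endpoint in
$B(x,Qr(\ell))$.
\end{enumerate}
\end{theorem}

So every level of the hierarchy is present, is close to most vertices, and is used
by most geodesics. Large deviation estimates on the total energy cannot detect this,
because the edges of length at least $\ell$ carry an energy of order
$\beta k(\ell)$, which is a vanishing fraction of the total. We show instead that
$\G$ cannot be improved by any modification of its long edges, and we build a
competitor that changes only the levels above $\ell$.

When $b>\ga$ we have $\ell_*\ll N$. Above $\ell_*$, a road shrinks to a single edge
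and the network changes character. Put
\[
\kappa=\ga/d,\qquad U=N/\ell_*,\qquad \ell_a=\ell_*U^a .
\]

\begin{theorem}\label{t.hubs}
Let $p=1$ and $\ga<b<d$. Assume that $\ga>1$ or $d\le2$.
\begin{enumerate}
\item For each integer $J\ge1$, with high probability, the number of edges of length
at least $\ell_{\kappa^J}$ on $\sigma_{xy}$, averaged over $(x,y)$, lies in
$[2J-2,2J+5]$.
\item For each $\eta>0$ there is $J_0$ such that the following holds for each integer
$J\ge J_0$. With high probability, there is $a\in[\kappa^{J+1},\kappa^{J-J_0}]$ such
that at least $U^{d-(d+\eta)a}$ vertices are each incident to at least
$U^{(d-\ga-\eta)a}$ edges of length at least $\ell_a$.
\end{enumerate}
\end{theorem}

Part (1) says that the levels above $\ell_*$ are doubly exponentially spaced. Part
(2) says that, along a sequence of values of $K$ polynomial in $N$, at least about
$U^dK^{-d/(d-\ga)}$ vertices have degree at least $K$. The product of the two counts
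in (2) is optimal up to $\eta$, because $M(\ell_a)\le CU^{d-\ga a}\log N$ by
\eqref{e.crude} below. The theorem includes the segment with $\ga<b<1$. There, the
graph is very different from the binary hierarchy used for comparison in \cite{MV},
whose degrees are $O(\log N)$. It was suggested in \cite{MV} that a separate cost for
hubs might favor heavy-tailed degrees. No such term is needed to produce them.

\begin{remark}
Some questions are not settled here. For $d=\ga=1$, Theorem~\ref{t.general} gives the
energy up to logarithms, but this does not determine the exponent of $\H_p$. We do
not describe the hierarchy for $\ga\ge d$ or $p>1$, nor the levels below $\ell_*$ for
$\ga\le1$. We also do not prove a matching upper bound on the tail of the full
degree, counted with edges of all lengths.
\end{remark}

We end with related work. Endo and Valesin \cite{EV} studied local limits of the
model on the segment. Cerqueira and Garcia \cite{CG} constructed a different spatial
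Gibbs graph on $\Z^d$. Hubs and power-law edge lengths were observed in simulations
of similar optimization problems \cite{MG,GN,Br}, and a growth model based on such a
trade-off was introduced in \cite{FKP}. Aldous \cite{A1} found the optimal order of
the length of planar networks under constraints on the mean number of hops. He used
doubly exponential hub-and-spoke networks, and speculated about the rigidity of
near-optimal ones. Our competitors in Section~\ref{s.hubs} are of the same type. For
related trade-offs between depth and weight, see \cite{AFW,DES,BM}.

Optimizing over $\ell$ in the heuristic above gives a cost per unit length
proportional to the traffic raised to the power $1-1/\ga$. This is the cost function
of branched transport, and our transition at $\ga=d$ corresponds to its known
threshold $1-1/d$; see \cite{X,BCM}, and \cite{A2} for uniform demand between pairs
in the plane. Fractal regularity of optimal irrigation patterns above that threshold
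is studied in \cite{BS}. Theorem~\ref{t.power} lies on the other side of it. Our
proofs are self-contained, but they borrow two devices. The selection of heavy balls
in Lemma~\ref{l.nets} is modeled on arguments for majorizing measures \cite{T}, and
hitting long geodesics with a random sample goes back to Ullman and Yannakakis
\cite{UY}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s.general} treats Theorem~\ref{t.general} and
Corollary~\ref{c.diagram}. Theorems~\ref{t.power} and~\ref{t.hubs} are proved in
Sections~\ref{s.power} and~\ref{s.hubs}. The one estimate that involves the Gibbs
measure is in the appendix.

\smallskip
\noindent\textbf{Terminology.}
Constants $c,C$ depend only on $\ga,K_0$ and, where relevant, $d,b,K_1$. The symbol
$\Lambda$ stands for $(\log n)^C$. All three may change from line to line, and $n$ is
assumed large. The \emph{cost} of a set $F$ of pairs is
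$\C(F)=\sum_{e\in F}(|e|\vee L)^\ga$.

An \emph{$s$-net} is a maximal set of vertices at mutual distances greater than $s$.
Every vertex is within distance $s$ of it. Under \eqref{e.volume}, it has at most
$C(N/s)^d$ points for $1\le s\le N$, and one point for $s\ge N$.

If $|x-y|\le s$, a \emph{road with $t$ steps} from $x$ to $y$ is obtained by cutting
a geodesic of $G^\circ$ into at most $t$ pieces of length at most
$\lceil s/t\rceil$, and joining the two ends of each piece. If $s/t\ge L$, it costs
at most $2^\ga s^\ga t^{1-\ga}$.

\section{General reference graphs}\label{s.general}

Call $g\in\mathscr G$ \emph{stable} if, for every set $R$ of long edges of $g$ and
every set $A$ of pairs, the graph $g'$ obtained by removing $R$ and then adding $A$
satisfies
\begin{equation}\label{e.stable}
\beta\H_p(g)+\tfrac12\C(R)\le\beta\H_p(g')+2\C(A).
\end{equation}

\begin{proposition}\label{p.stable}
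The graph $\G$ is stable with probability tending to $1$ as $n\to\infty$, uniformly
in $G^\circ$, $\mu$, $\beta$ and $p$.
\end{proposition}

This is proved in the appendix. We will show that the conclusions of all our
theorems hold for every stable graph. The rest of the argument is thus about a fixed
graph $g$.

We will use that $\phi(r,m)$ is nonincreasing in $m$ and that
$\phi(r,m/2)\le2\phi(r,m)$. Moreover, $S(\beta,uD)\le S(\beta,D)/u$ for $u\ge1$. Hence
\begin{equation}\label{e.homog}
S(\beta,2\D(\beta))\le1,\qquad\text{and}\qquad
\D(\beta)\le D\,\big(1\vee S(\beta,D)\big)\quad\text{for all }D\ge1.
\end{equation}

\subsection{Lower bounds}

\begin{proposition}\label{p.lower}
For every $g\in\mathscr G$ and $\beta>0$,
\[
\D(\beta)\le\Lambda\big(1+\H_p(g)+\beta^{-1}\C_L(g)\big).
\]
\end{proposition}

\begin{proof}
Let $D=1+8L\H_p(g)+\C_L(g)/\beta$, and let $W(x,s)$ be the cost of the long edges of
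$g$ with an endpoint in $B(x,s)$. We claim that for $1\le r\le|x-y|$,
\begin{equation}\label{e.pointwise}
\phi(r,m(x,r))\le\Big(\frac{8L\,\d_g(x,y)}D\Big)^p+\frac{8^\ga\,W(x,r/4)}{\beta D\,m(x,r)}.
\end{equation}
If $r\le8L\d_g(x,y)$, take $t=r$ in the definition of $\phi$. Otherwise take
$t=\d_g(x,y)$, and follow a geodesic from $x$ to $y$ until it leaves $B(x,r/4)$. The
edges used have total length more than $r/4$, and those that are not long contribute
less than $Lt<r/8$. So at most $t$ long edges, each with an endpoint in $B(x,r/4)$,
have total length at least $r/8$. By convexity if $\ga>1$, and by subadditivity if
$\ga\le1$, their cost is at least $8^{-\ga}\chi(r,t)$. This proves
\eqref{e.pointwise}.

If $s$ is the power of $2$ in $[r/4,r/2)$, then
$W(x,r/4)/m(x,r)\le W(x,s)/m(x,2s)$. For $x\in B(v,s)$ we have $m(x,2s)\ge m(v,s)$.
Therefore, for each $s$,
\[
\sum_x\mu(x)\frac{W(x,s)}{m(x,2s)}
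\le\sum_{e\text{ long}}|e|^\ga\sum_{v\in e}\ \sum_{x\in B(v,s)}\frac{\mu(x)}{m(v,s)}
=2\C_L(g).
\]
There are $O(\log n)$ values of $s$. Summing \eqref{e.pointwise} gives
$S(\beta,D)\le1+C\log n$, and we conclude by \eqref{e.homog}.
\end{proof}

The next lemma trades distance for cost. It will separate the two terms in
Proposition~\ref{p.lower}.

\begin{lemma}\label{l.trade}
Assume that $\ga>1$, or that $\ga<1$ and $p=\infty$. For every $g\in\mathscr G$ and
integer $q\ge8$, there is $g_q\in\mathscr G$ with
\[
\H_p(g_q)\le\Lambda q\,\H_p(g),\qquad \C_L(g_q)\le Cq^{-|\ga-1|}\C_L(g).
\]
\end{lemma}

\begin{proof}
If $\ga>1$, replace each long edge $e$ by a road with $q$ steps. Distances grow by a
factor at most $q$. The road has long edges only if $|e|>q$, and they then cost at
most $q(2|e|/q)^\ga$.

Let now $\ga<1$ and $p=\infty$. Put $\rho=2L\H_\infty(g)$ and let $Y$ be a
$2\rho$-net. If $|Y|=1$, take $g_q=G^\circ$. Otherwise, a geodesic of $g$ from
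$y\in Y$ to another point of $Y$ leaves $B(y,\rho)$. As in the previous proof,
$W(y,\rho)\ge(\rho/2)^\ga$. These balls are disjoint, so $|Y|\rho^\ga\le4\C_L(g)$.

Let $Y'$ be an $r$-net with $r\ge8\rho$ and $|Y'|\ge2$. From each point of $Y'$
starts a geodesic of $G^\circ$ of length $\lfloor r/4\rfloor$. A ball of radius
$2\rho$ meets at most one of these geodesics, in at most $4\rho+1$ vertices. The
balls of radius $2\rho$ around $Y$ cover $V$, so $|Y'|\le C|Y|\rho/r$.

Take $2^jq\rho$-nets $Y_j$ for $j\ge0$, stopping at the first singleton. Form $g_q$
from $G^\circ$ by joining each point of $Y_j$ to a nearest point of $Y_{j+1}$. Then
$\H_\infty(g_q)\le2q\rho+C\log n$ and
\[
\C_L(g_q)\le C\sum_{j\ge0}\frac{|Y|}{2^jq}(2^jq\rho)^\ga\le Cq^{\ga-1}\C_L(g).\qedhere
\]
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{p.upper}
There is a set $A$ of pairs with
$\H_p(G^\circ\cup A)+\beta^{-1}\C(A)\le\Lambda\D(\beta)$.
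\end{proposition}

With no regularity of the volume, nearby balls can have very different masses. We
therefore place our centers where the mass is nearly a local maximum. Let
$h=\lceil K_0\log_2n\rceil+4$.

\begin{lemma}\label{l.nets}
For $o\in V$ and $r\ge1$, there are $Y\subseteq V\setminus B(o,2r)$ and
$\pi:V\to Y\cup\{o\}$ such that:
\begin{enumerate}
\item[(a)] $|x-\pi(x)|\le hr$ for every $x$;
\item[(b)] if $\pi(x)\neq o$, then $|x-o|>2r$ and $m(\pi(x),r)\ge m(x,r)$;
\item[(c)] the balls $B(y,r)$, $y\in Y$, are disjoint, and $m(x,r)\le2m(y,r)$ for
$x\in B(y,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $y$ a peak if $m(x,r)\le2m(y,r)$ for all $x\in B(y,r)$. From any other vertex we
can move by at most $r$ and more than double $m(\cdot,r)$. So we reach a peak in at
most $K_0\log_2n$ moves. Scan the peaks in decreasing order of $m(\cdot,r)$, and keep
those at distance more than $2r$ from all the peaks kept before. Every $x$ is then
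within $(h-2)r$ of a kept peak $y$ with $m(y,r)\ge m(x,r)$. Put $\pi(x)=o$ if $x$ or
$y$ lies in $B(o,2r)$, and $\pi(x)=y$ otherwise. Let $Y$ consist of the kept peaks
outside $B(o,2r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.upper}]
Let $D=2\D(\beta)$. By \eqref{e.homog}, there is $o\in V$ such that
\[
\sum_x\mu(x)\Phi(x)\le1,\qquad\text{where}\quad
\Phi(x)=\max_{1\le r\le|x-o|}\phi(r,m(x,r)),\quad\Phi(o)=0 .
\]
For $j\ge0$, let $s_j=(4h)^j$ and $r_j=2s_j$. Let $Y_j,\pi_j$ be given by
Lemma~\ref{l.nets} at radius $r_j$. Only $O(\log n)$ of the sets $Y_j$ are nonempty.

For $y\in Y_j$, let $t_j(y)$ attain the minimum in $\phi(s_j,m(y,r_j))$. We link $y$
to $\pi_{j+1}(y)$, which is within distance $8h^2s_j$, as follows. If $t_j(y)=s_j$,
we add nothing and use $G^\circ$. Otherwise, we add a road with $t_j(y)$ steps if
$\ga>1$, and a single edge if $\ga\le1$. In all cases the link takes at most
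$8h^2t_j(y)$ steps and costs at most $\Lambda\chi(s_j,t_j(y))$. Let $A$ be the set of
added pairs.

\emph{Cost.} Let $y\in Y_j$ and $x\in B(y,r_j)$. Then $|x-o|>s_j$, and
$m(x,s_j)\le2m(y,r_j)$ by (c). So $\phi(s_j,m(y,r_j))\le2\Phi(x)$, and
\[
\chi(s_j,t_j(y))\le\beta D\,m(y,r_j)\,\phi(s_j,m(y,r_j))
\le2\beta D\sum_{x\in B(y,r_j)}\mu(x)\Phi(x).
\]
For fixed $j$ these balls are disjoint. Hence $\C(A)\le\Lambda\beta D$.

\emph{Distances.} Given $x$, set $x_{-1}=x$ and $x_j=\pi_j(x_{j-1})$. This sequence
reaches $o$ in $O(\log n)$ steps. By (a), $|x-x_{j-1}|\le h\sum_{i<j}r_i\le s_j$. If
$x_j\ne o$, then (b) gives $|x-o|>s_j$ and
\[
m(x_j,r_j)\ge m(x_{j-1},r_j)\ge m(x,s_j).
\]
It follows that $(t_j(x_j)/D)^p\le\phi(s_j,m(x,s_j))\le\Phi(x)$. The first move, from
$x$ to $x_0$, takes at most $2h$ steps in $G^\circ$. So in $G^\circ\cup A$ the
distance from $x$ to $o$ is at most $\Lambda D(1+\Phi(x)^{1/p})$ if $p<\infty$, and
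at most $\Lambda D$ if $p=\infty$. The triangle inequality in $L^p$ completes the
proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Let $g$ be stable. Apply \eqref{e.stable} with $R$ the set of all long edges and $A$
from Proposition~\ref{p.upper}. This gives
\begin{equation}\label{e.energy}
\H_p(g)+\beta^{-1}\C_L(g)\le\Lambda\D(\beta).
\end{equation}
With Proposition~\ref{p.lower}, we obtain (1). Proposition~\ref{p.lower} at
$\beta'$, together with \eqref{e.energy} at $\beta$, gives (3). For (2), apply
Proposition~\ref{p.lower} to the graph $g_q$ of Lemma~\ref{l.trade}:
\[
\D(\beta)\le\Lambda q\big(1+\H_p(g)\big)+\Lambda q^{-|\ga-1|}\D(\beta).
\]
Here $\Lambda$ does not depend on $q$. We take for $q$ a power of $\log n$ that makes
the last term at most $\D(\beta)/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.diagram}]
We have $m(x,r)\asymp(r/N)^d$. For $1\le D\le N$, let
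\[
\psi(D)=\max_{r\in[D,N]}r^\ga D^{-(\ga-1)_+}\Big(\frac Nr\Big)^d=
\begin{cases}
N^dD^{\ga-d}&\text{if }\ga\le1,\\
N^dD^{1-d}&\text{if }1\le\ga\le d,\\
N^\ga D^{1-\ga}&\text{if }\ga\ge d.
\end{cases}
\]
The choice $t=\min\{r,\lfloor D\rfloor\}$ shows that
$S(\beta,D)\le1+C\psi(D)/(\beta D)$, and also that $\D(\beta)\le N$.

Conversely, there is $c_0>0$ such that every ball of radius $c_0N$ contains at most
half of the vertices. Suppose $D\le c_0N/8$, and let $r$ be $\lceil4D\rceil$ or
$\lfloor c_0N\rfloor$. If $t\ge4D$ then $(t/D)^p\ge4$. If $t<4D$ then
$\chi(r,t)\ge r^\ga(4D)^{-(\ga-1)_+}$. Hence
$S(\beta,D)\ge\min\{2,c\,\psi(D)/(\beta D)\}$.

Thus, for every $\beta>0$, $\D(\beta)$ is comparable to the solution of
$\psi(D)=\beta D$ given by the power formulas above, truncated to $[1,N]$. For
$\beta=N^b$ this is $N^\alpha$. Since $\H_p\ge1/2$, the case $\ga>1$ follows from
Theorem~\ref{t.general}(2). If $\ga\le1$ and $\ga<d$, then
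$\D(u\beta)\ge cu^{-\theta}\D(\beta)$ for $u\ge1$, where $\theta=1/(d+1-\ga)<1$. We
conclude by parts (1) and (3) of the theorem, with $\beta'=u\beta$ and $u$ a large
power of $\log N$.
\end{proof}

\section{Case $1<\ga<d$: the power law}\label{s.power}

From now on, $G^\circ$ is $d$-dimensional, $\mu$ is uniform, $p=1$, and $g$ is a
stable graph. Brackets $\av{\cdot}$ denote the average over ordered pairs $(x,y)$. Let
$T_\ell(x,y)$ be the number of edges of length at least $\ell$ on $\sigma_{xy}$. Let
$\mathsf L_\ell(x,y)$ be the total length of the other edges of $\sigma_{xy}$. We
write $\C_\ell$ for $\C_\ell(g)$, and we often use the identity
\begin{equation}\label{e.identity}
(N/r(\ell))^d=\beta\ell^{-\ga}.
\end{equation}

In this section $1<\ga<d$ and $0<b<d$. The main step bounds both the money and the
time spent above each scale.

\begin{proposition}\label{p.scale}
There is $C_0<\infty$ such that for $C_0L\le\ell\le\ell_{\max}$,
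\[
\C_\ell+\beta\av{T_\ell}\le C\beta\big(k(\ell)+\log N\big).
\]
\end{proposition}

We first show that these upper bounds, being valid at all scales, force the matching
lower bounds.

\subsection{Proof of Theorem~\ref{t.power}}

Let $1\le\ell\le\ell_{\max}$. Sort the edges shorter than $\ell$ into classes
$[\ell',2\ell')$, with $\ell'=\ell/2,\ell/4,\dots$ and $\ell'\ge C_0L$. The remaining
ones are shorter than $2C_0L$. By \eqref{e.energy}, we have
$\H_1(g)\le\Lambda N^{1-b/d}=\Lambda r(1)$. Since $\ell'k(\ell')=r(\ell')$ is a
positive power of $\ell'$, Proposition~\ref{p.scale} gives
\begin{equation}\label{e.short}
\av{\mathsf L_\ell}\le2C_0L\,\H_1(g)+\sum_{\ell'}2\ell'\av{T_{\ell'}}
\le\Lambda r(1)+C\big(r(\ell)+\ell\log N\big).
\end{equation}

Now take $\ell$ in the range of the theorem, and write $r=r(\ell)$ and $k=k(\ell)$.
If the exponent of the logarithm defining this range is large enough, then
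$k\ge\log N$ and $\Lambda r(1)\le r\le N/\log N$. Therefore
\begin{equation}\label{e.three}
\C_\ell\le C\beta k,\qquad\av{T_\ell}\le Ck,\qquad\av{\mathsf L_\ell}\le Cr .
\end{equation}
In particular $M(\ell)\le C\beta k\ell^{-\ga}$. This is the upper bound in (1),
because
\[
\beta k\ell^{-\ga}=k(N/r)^d=N\beta^{1-1/d}\ell^{-1-\ga(1-1/d)} .
\]

Fix $\eta>0$, and let $s=\Gamma r$, where $\Gamma\ge4$ will depend on $\eta$. Let
$Q\ge\Gamma$. By \eqref{e.three} and \eqref{e.identity}, the edges of length at least
$Q\ell$ have total length at most
\[
(Q\ell)^{1-\ga}\C_\ell\le CQ^{1-\ga}\,r\,(N/r)^d .
\]
Let $F(x)$ be the total length of those with an endpoint in $B(x,s)$. A given edge is
counted for at most $Cs^d$ vertices $x$, so $\av F\le C\Gamma^dQ^{1-\ga}r$. We choose
$\Gamma$ large and then $Q$ large. By Markov's inequality and \eqref{e.volume}, all
but a fraction $\eta$ of the pairs satisfy
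\[
|x-y|>s,\qquad \mathsf L_\ell(x,y)\le s/2,\qquad F(x)\le s/4,\qquad T_\ell(x,y)\le Qk .
\]
For such a pair, follow $\sigma_{xy}$ until it leaves $B(x,s)$. The edges used have
total length more than $s$. So those with length in $[\ell,Q\ell)$ have total length
at least $s/4$, and there are at least $s/(4Q\ell)\ge k/Q$ of them. This proves (2).

Finally, take $\eta=1/2$. For at least half of the vertices $x$, the ball $B(x,Qr)$
meets at least $k/Q$ edges of length at least $\ell$. Each edge meets at most $Cr^d$
such balls. Hence $M(\ell)\ge ck(N/r)^d$, which completes the proof of (1).\qed

\subsection{Proof of Proposition~\ref{p.scale}}

Write $r=r(\ell)\le N$ and $k=k(\ell)\ge1$. Let $q$ be an integer with
$6\cdot2^\ga q^{1-\ga}\le1/4$, and let $C_0=2q$. We remove the set $R$ of all edges of
length at least $\ell$, and add three sets of pairs. The idea is to keep a cheaper
and slower copy of $R$, and to give travelers frequent exits from it to an efficient
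backbone.

\emph{The slow copy.} Replace each $e\in R$ by a road with $q$ steps. This costs at
most $2^\ga q^{1-\ga}\C_\ell$.

\emph{The backbone.} Take $2^jr$-nets $Y_j$ for $j\ge0$, stopping at the first
singleton. Let $\delta=(d-\ga)/\ga>0$. Join each point of $Y_j$ to a nearest point of
$Y_{j+1}$ by a road with $t_j=\lceil2^{-j\delta}k\rceil$ steps. We have
$2^{j+1}r/t_j\ge\ell\ge L$. By \eqref{e.identity}, level $j$ therefore costs at most
\[
C\Big(\frac N{2^jr}\Big)^d(2^jr)^\ga\,(2^{-j\delta}k)^{1-\ga}=C\beta k\,2^{-j\delta}.
\]
So the backbone costs at most $C\beta k$. It joins any two points of $Y_0$ in at most
$2\sum_jt_j\le C(k+\log N)$ steps.

\emph{The exits.} Mark each edge of $R$ independently with probability $1/k$. Join
both endpoints of each marked edge to $Y_0$ by roads with $\lceil qk\rceil$ steps.
Since $r/\lceil qk\rceil\ge\ell/(2q)\ge L$, the expected cost is at most
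\[
\frac{2|R|}k\,2^\ga r^\ga(qk)^{1-\ga}=2^{\ga+1}q^{1-\ga}|R|\ell^\ga
\le2^{\ga+1}q^{1-\ga}\C_\ell .
\]

Let $g'$ be the resulting graph. To go from $x$ to $y$ in $g'$, follow $\sigma_{xy}$
up to its first marked edge. Then use the exits and the backbone to reach the far end
of its last marked edge, and follow $\sigma_{xy}$ again. Each edge of $R$ met on the
way is replaced by its slow copy. If no edge of $\sigma_{xy}$ is marked, follow it
throughout in this manner. Let $\xi(x,y)$ be the number of slow copies used. It is at
most the sum of two variables, each dominated by a geometric variable of mean at most
$k$. So its expectation is at most $2k$. At most $\d_g(x,y)-T_\ell(x,y)$ edges of
$\sigma_{xy}$ outside $R$ are used, and thus
\[
\d_{g'}(x,y)\le\d_g(x,y)-T_\ell(x,y)+q\,\xi(x,y)+C(k+\log N).
\]
Inequality \eqref{e.stable} holds for every choice of the marks. Taking its
expectation, we get
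\[
\beta\av{T_\ell}+\tfrac12\C_\ell\le C\beta(k+\log N)+6\cdot2^\ga q^{1-\ga}\C_\ell .
\]
The last term is at most $\C_\ell/4$, and the proposition follows.\qed

\section{Case $\ga<b<d$: hubs}\label{s.hubs}

We work under the assumptions of Theorem~\ref{t.hubs}. Both $\ell_*$ and $U$ are
positive powers of $N$, and
\begin{equation}\label{e.heights}
\beta=\ell_*^\ga U^d,\qquad r(\ell_a)=\ell_{\kappa a}.
\end{equation}
We say that an edge of length $\ell_a$ has \emph{height} $a$. We will show that along
a geodesic, the height can grow by a factor of at most about $1/\kappa$ in one step.
Stability forces most steps to nearly achieve this factor, and two such steps in a
row can only meet at a hub.

\subsection{Upper bounds}

Let $\widehat T_\ell(x,y)$ be the number of steps of $\sigma_{xy}$ from its first edge
of length at least $\ell$ to its last one, both included. It is $0$ if there is no
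such edge. Clearly $T_\ell\le\widehat T_\ell$. Put $Q_0=16^{1/\ga}$.

\begin{lemma}\label{l.bypass}
Let $\ell\ge Q_0L$, and let $Y$ be an $(\ell/Q_0)$-net. Let $A_0$ be a set of pairs
that joins any two points of $Y$ in at most $\Delta$ steps. Then
\[
\tfrac14\C_\ell+\beta\av{\widehat T_\ell}\le\beta(\Delta+2)+2\C(A_0).
\]
\end{lemma}

\begin{proof}
Remove all edges of length at least $\ell$ and add $A_0$. Join each endpoint of a
removed edge to $Y$ by a single edge. These last edges cost at most
$2M(\ell)(\ell/Q_0)^\ga\le\C_\ell/8$. The new graph satisfies
$\d_{g'}\le\d_g-\widehat T_\ell+\Delta+2$. Apply \eqref{e.stable}.
\end{proof}

For $L\le s\le N$, take $2^js$-nets for $j\ge0$, stopping at the first singleton, and
join each point by one edge to a nearest point of the next net. We call the result
the \emph{$s$-tree}. It joins the points of the $s$-net in $C\log N$ steps. Since
$\ga<d$, it costs at most $CN^ds^{\ga-d}=C\beta(\ell_*/s)^{d-\ga}$. So
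Lemma~\ref{l.bypass} gives
\begin{equation}\label{e.crude}
\C_\ell+\beta\av{T_\ell}\le C\beta\big(\log N+(\ell_*/\ell)^{d-\ga}\big)
\qquad(Q_0L\le\ell\le N).
\end{equation}

\begin{lemma}\label{l.short}
We have $\av{\mathsf L_{\ell_*}}\le\Lambda\ell_*$.
\end{lemma}

\begin{proof}
If $\ga>1$, this is \eqref{e.short} at $\ell=\ell_{\max}=\ell_*$. Suppose $\ga\le1$,
so that $d\le2$. Let $Q_0L\le\ell\le\ell_*$, and put $u=\ell_*/\ell$ and
$s=u^{1/d}\ell$. Mark each edge of length at least $\ell$ independently with
probability $1/u$. Add the $s$-tree, join the endpoints of the marked edges to its
$s$-net by single edges, and remove nothing. By \eqref{e.crude},
$M(\ell)\le C\beta u^{d-\ga}\ell^{-\ga}\log N$. So the expected cost is at most
\[
\frac{2M(\ell)s^\ga}u+C\beta\Big(\frac{\ell_*}s\Big)^{d-\ga}
\le C\beta\,u^{(d-\ga)(1-1/d)}\log N\le C\beta u\log N .
\]
As in the proof of Proposition~\ref{p.scale}, the expectation of $\d_{g'}$ is at most
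$\d_g-T_\ell+2u+C\log N$. Hence \eqref{e.stable} gives
$\ell\av{T_\ell}\le C\ell_*\log N$. We sum this over dyadic classes as in
\eqref{e.short}. The edges shorter than $2Q_0L$ contribute at most
$2Q_0L\H_1(g)\le\Lambda N^\alpha\le\Lambda\ell_*$.
\end{proof}

\begin{lemma}\label{l.steps}
For each fixed integer $J\ge1$, we have
$\av{\widehat T_{\ell_{\kappa^J}}}\le2J+4+o(1)$.
\end{lemma}

\begin{proof}
Let $\lambda=\kappa^{J/(J+1)}\in(\kappa,1)$, and put $b_i=\lambda^{J+1-i}$ for
$0\le i\le J+1$. Thus $b_0=\kappa^J$ and $b_{J+1}=1$. Let $Y_0$ be an
$(\ell_{b_0}/Q_0)$-net, and let $Y_i$ be an $\ell_{b_i}$-net for $i\ge1$. The set
$Y_{J+1}$ is a singleton. Join each point of $Y_i$ to a nearest point of $Y_{i+1}$.
By \eqref{e.heights}, this level costs at most
\[
C(N/\ell_{b_i})^d\,\ell_{b_{i+1}}^\ga=C\beta\,U^{-db_i(1-\kappa/\lambda)}=o(\beta).
\]
Apply Lemma~\ref{l.bypass} with $\Delta=2(J+1)$.
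\end{proof}

\subsection{Proof of Theorem~\ref{t.hubs}}

Fix $J$, and write $\varepsilon=\kappa^J$ and
$\widehat T=\widehat T_{\ell_\varepsilon}$. The $o(1)$ terms below may depend on $J$,
but are uniform over pairs.

\smallskip
\emph{Step 1: good pairs.} Fix a large power $\Lambda$ of $\log N$. Call $(x,y)$
\emph{good} if:
\begin{enumerate}
\item[(i)] $|x-y|\ge N/\log N$;
\item[(ii)] $\mathsf L_{\ell_*}(x,y)\le\Lambda\ell_*$ and $T_{\ell_*}(x,y)\le\Lambda$;
\item[(iii)] no edge $e$ of $g$ with $|e|\ge\ell_*$ has an endpoint within distance
$r(|e|)/\Lambda$ of $x$ or $y$.
\end{enumerate}
All but a fraction $o(1)$ of the pairs are good. For (i) this follows from
\eqref{e.volume}. For (ii) it follows from Lemma~\ref{l.short}, \eqref{e.crude} and
Markov's inequality. For (iii), note that \eqref{e.crude} and \eqref{e.identity} give
\begin{equation}\label{e.count}
M(\ell)\le C(N/r(\ell))^d\log N\qquad(\ell_*\le\ell\le N).
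\end{equation}
So the edges with length in $[\ell,2\ell)$ rule out a fraction at most
$C\Lambda^{-d}\log N$ of the vertices, and there are $O(\log N)$ such classes.

For a good pair, (ii) has the following consequence.
\begin{equation}\label{e.confined}
\begin{gathered}
\text{An initial segment of $\sigma_{xy}$ whose edges have length at most $\ell$,}\\
\text{where $\ell\ge\ell_*$, stays in $B(x,2\Lambda\ell)$.}
\end{gathered}
\end{equation}
The same holds for final segments, with $y$ in place of $x$.

\smallskip
\emph{Step 2: records.} Let $(x,y)$ be good. A \emph{forward record} is an edge of
$\sigma_{xy}$ of height at least $\varepsilon$ that is strictly longer than all
earlier edges. Backward records are defined in the same way, starting from $y$. Let
$a_1<\dots<a_s$ be the heights of the forward records, and put $a_0=\varepsilon$. By
(i) and \eqref{e.confined}, we have $s\ge1$ and $a_s=1-o(1)$. The $i$-th record starts
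within distance $2\Lambda\ell_{a_{i-1}}$ of $x$. By (iii) and \eqref{e.heights}, this
implies
\begin{equation}\label{e.growth}
\kappa a_i\le a_{i-1}+o(1).
\end{equation}
Since $a_0=\kappa^J$ and $a_s=1-o(1)$, it follows that $s\ge J$. In the same way,
there are $s'\ge J$ backward records.

Forward records occur no later than the first longest edge of $\sigma_{xy}$, and
backward records no earlier than the last one. So the two lists share at most one
edge, and
\[
\widehat T\ge T_{\ell_\varepsilon}\ge s+s'-1\ge2J-1\qquad\text{on good pairs.}
\]
Together with Lemma~\ref{l.steps}, this proves part (1).

\smallskip
\emph{Step 3: most steps are tight.} On good pairs, $\widehat T-(2J-1)$ is
nonnegative, and by Lemma~\ref{l.steps} its average over them is at most $5+o(1)$. By
Markov's inequality, at least half of all pairs are good and satisfy
$\widehat T\le2J+9$. Consider such a pair. Then $s\le J+10$, and at most $10$ of the
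$\widehat T$ steps are not records. Define
\[
\delta_i=1-\frac{\log(a_i/a_{i-1})}{\log(1/\kappa)}\qquad(1\le i\le s).
\]
We have $\delta_i\ge-o(1)$ by \eqref{e.growth}, and
$\sum_i\delta_i=s-J+o(1)\le10+o(1)$.

Given $\eta>0$, choose $\theta\in(0,1)$ such that
\begin{equation}\label{e.theta}
d\big(\kappa^\theta-\kappa^{1-\theta}\big)\ge d-\ga-\eta/2 .
\end{equation}
Call $i\in\{2,\dots,s\}$ \emph{loose} if $\delta_i>\theta$, or if the forward records
$i-1$ and $i$ are not consecutive edges of $\sigma_{xy}$. An edge between two
successive forward records is not a record of either kind. So there are at most
$J_1=\lceil11/\theta\rceil+10$ loose indices. Let $J_0=2J_1+3$, which depends on
$\eta$ but not on $J$, and assume $J\ge J_0$. One of the $J_1+1$ disjoint pairs
$\{2,3\},\{4,5\},\dots,\{J_0-1,J_0\}$ has no loose index. Call it $\{i,i+1\}$. Then
\[
a_{i-1}\le\kappa^{1-\theta}a_i,\qquad a_{i+1}\ge\kappa^{\theta-1}a_i,\qquad
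\kappa^J\le a_i\le\kappa^{J-J_0+1}+o(1),
\]
and the records $i$ and $i+1$ are consecutive edges.

\smallskip
\emph{Step 4: counting hubs.} The dyadic classes of the lengths of the records
$i-1$, $i$, $i+1$ take $O(\log^3N)$ values. So a fraction at least $c/\log^3N$ of all
pairs share the same three classes. Let $X$ be the set of first coordinates of these
pairs, so that $|X|\ge cn/\log^3N$. Let $\ell_{a'},\ell_a,\ell_{a''}$ be the lower
ends of the three classes. Then $a\in[\kappa^{J+1},\kappa^{J-J_0}]$, and by
\eqref{e.theta},
\begin{equation}\label{e.gap}
\ga a''-da'\ge da\big(\kappa^\theta-\kappa^{1-\theta}\big)-o(1)
\ge(d-\ga-\eta/2)a-o(1).
\end{equation}
For each $x\in X$, choose one of its pairs, and let $\{w(x),v(x)\}$ be the record $i$,
traversed from $w(x)$ to $v(x)$. This edge has length at least $\ell_a$, and $v(x)$
is an endpoint of an edge of length at least $\ell_{a''}$. By \eqref{e.confined},
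\[
|x-w(x)|\le4\Lambda\ell_{a'},\qquad|x-v(x)|\le4\Lambda\ell_a .
\]

Let $K=U^{(d-\ga-\eta)a}$, and call a vertex a \emph{hub} if it is incident to at
least $K$ edges of length at least $\ell_a$. By \eqref{e.count}, $v(x)$ takes at most
$U^{d-\ga a''+o(1)}$ values. A value that is not a hub leaves fewer than $K$ choices
for $w(x)$, and hence at most $CK(\Lambda\ell_{a'})^d$ choices for $x$. Since
$n\asymp\ell_*^dU^d$, the number of $x\in X$ for which $v(x)$ is not a hub is at most
\[
nK\,U^{da'-\ga a''+o(1)}\le n\,U^{-\eta a/2+o(1)}=o(|X|),
\]
where we used \eqref{e.gap}. So $v(x)$ is a hub for at least half of the $x\in X$. A
given vertex equals $v(x)$ for at most $C(\Lambda\ell_a)^d$ values of $x$. The number
of hubs is therefore at least $U^{d(1-a)-o(1)}\ge U^{d-(d+\eta)a}$. This proves part
(2).\qed

\appendix
\section{Stability estimate}

We prove Proposition~\ref{p.stable} by a Peierls argument. Suppose that $g$ violates
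\eqref{e.stable} for some $R$ and $A$. Delete from $R$ the pairs that belong to $A$,
and delete from $A$ all edges of $g$. This does not change $g'$, and the inequality
is still violated. It thus suffices to consider disjoint sets $R$ and $A$ of pairs of
length greater than $1$, not both empty, with all pairs of $R$ long.

For such $R$ and $A$, let $\mathscr B(R,A)$ be the set of graphs that contain $R$,
avoid $A$, and violate \eqref{e.stable}. The map $g\mapsto g'$ is injective on this
set. The odds of $e$ under $\P_\ga$ are $q_e=1/(\exp(|e|^\ga)-1)$, and
\[
\exp(-|e|^\ga)\le q_e\le2\exp(-|e|^\ga).
\]
For $g\in\mathscr B(R,A)$, we have
$\beta(\H_p(g)-\H_p(g'))>2\C(A)-\frac12\C(R)$. Hence
\[
\frac{\P^{\beta,p}_\ga[\G=g]}{\P^{\beta,p}_\ga[\G=g']}
=e^{-\beta(\H_p(g)-\H_p(g'))}\prod_{e\in R}q_e\prod_{e\in A}q_e^{-1}
\le2^{|R|}\exp\big(-\C(A)-\tfrac12\C(R)\big).
\]
By injectivity, the right side also bounds the probability of $\mathscr B(R,A)$. Every
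pair has cost at least $L^\ga=(\log n)^2$. Summing over $R$ and $A$, we obtain
\[
\P^{\beta,p}_\ga[\G\text{ is not stable}]
\le\Big(1+3e^{-(\log n)^2/2}\Big)^{n^2}-1,
\]
which tends to $0$.\qed

\begin{thebibliography}{99}

\bibitem{A1} D.~J. Aldous. Spatial transportation networks with transfer costs:
asymptotic optimality of hub-and-spoke models. \emph{Math. Proc. Cambridge Philos.
Soc.} 145, 2008.

\bibitem{A2} D.~J. Aldous. Optimal spatial transportation networks where link costs
are sublinear in link capacity. \emph{J. Stat. Mech.}, P03006, 2008.

\bibitem{AFW} O.~Angel, A.~D. Flaxman and D.~B. Wilson. A sharp threshold for minimum
bounded-depth and bounded-diameter spanning trees and Steiner trees in random
networks. \emph{Combinatorica} 32, 2012.

\bibitem{BCM} M.~Bernot, V.~Caselles and J.-M. Morel. \emph{Optimal transportation
networks: models and theory}. Lecture Notes in Math. 1955, Springer, 2009.

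\bibitem{BM} S.~Bhore and L.~Milenkovi\'c. Light spanners with small hop-diameter.
arXiv:2505.04536.

\bibitem{BS} A.~Brancolini and S.~Solimini. Fractal regularity results on optimal
irrigation patterns. \emph{J. Math. Pures Appl.} 102, 2014.

\bibitem{Br} M.~Brede. Coordinated and uncoordinated optimization of networks.
arXiv:1005.3601.

\bibitem{CG} A.~Cerqueira and N.~L. Garcia. Graphical construction of spatial Gibbs
random graphs. arXiv:1908.08880.

\bibitem{DES} Y.~Dinitz, M.~Elkin and S.~Solomon. Shallow, low, and light trees, and
tight lower bounds for Euclidean spanners. arXiv:0801.3581.

\bibitem{EV} E.~O. Endo and D.~Valesin. Local limits of spatial Gibbs random graphs.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 17:51--63, 2020.

\bibitem{FKP} A.~Fabrikant, E.~Koutsoupias and C.~H. Papadimitriou. Heuristically
optimized trade-offs: a new paradigm for power laws in the Internet. In
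\emph{Proc. ICALP}, 2002.

\bibitem{GN} M.~T. Gastner and M.~E.~J. Newman. The spatial structure of networks.
\emph{Eur. Phys. J. B} 49, 2006.

\bibitem{MG} N.~Mathias and V.~Gopal. Small worlds: how and why.
\emph{Phys. Rev. E} 63:021117, 2001.

\bibitem{MV} J.-C. Mourrat and D.~Valesin. Spatial Gibbs random graphs.
\emph{Ann. Appl. Probab.} 28(2):751--789, 2018.

\bibitem{T} M.~Talagrand. \emph{Upper and lower bounds for stochastic processes}.
Springer, 2014.

\bibitem{UY} J.~D. Ullman and M.~Yannakakis. High-probability parallel
transitive-closure algorithms. \emph{SIAM J. Comput.} 20, 1991.

\bibitem{X} Q.~Xia. Optimal paths related to transport problems.
\emph{Commun. Contemp. Math.} 5, 2003.

\end{thebibliography}
\end{document}
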